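\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hm}{\widehat M}
\newcommand{\hg}{\widehat g}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\lr}{\langle\cdot,\cdot\rangle}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Generic compact quotients of ECS models]{Generic compact quotients of
ECS model manifolds: a short proof of the translational property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C50}

\begin{abstract}
A pseudo-Riemannian manifold with parallel Weyl tensor is called ECS if it is
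neither conformally flat nor locally symmetric. Derdzinski and Terek proved
that generic compact quotients of the rank-one ECS model manifolds are
translational or locally homogeneous. We give a short, self-contained proof of
their theorem. A compact quotient violating it would produce an integer matrix.
One determinant of solutions of a linear differential equation forces the
moduli of the eigenvalues of this matrix to be closed under inversion, and a
single extreme eigenvalue shows that they are not. A brief additional argument
rules out the locally homogeneous alternative, which recovers, for quotients of
models, a later result of the same authors.
\end{abstract}

\maketitle

\section*{Introduction}

A pseudo-Riemannian manifold of dimension $n\ge4$ is said to be \emph{ECS}
(essentially conformally symmetric) if its Weyl tensor is parallel and nonzero,
and its curvature tensor is not parallel. The first examples are due to Roter
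\cite{roter}, and the local classification to Derdzinski and Roter
\cite{dr-local}. Olszak \cite{olszak} found on every ECS manifold a canonical
null parallel distribution, whose dimension, $1$ or $2$, is known as the
\emph{rank} of the manifold. In rank one the connection induced in this
distribution is flat, and so has a holonomy group
$K\subseteq\R\smallsetminus\{0\}$. The manifold is \emph{translational} if $K$
is finite, and \emph{dilational} otherwise. We write $K_+=K\cap(0,\infty)$.

Compact ECS manifolds have been obtained as quotients of the \emph{model
manifolds} recalled in Section~\ref{mo}. Translational examples exist in all
dimensions $n\ge5$ \cite{dr-compact,dt-new}. Dilational ones were found in odd
dimensions \cite{dt-hom}. They have rank two \cite{dt-corr}, and $K$ then refers
to a line subbundle of the Olszak distribution. The data defining a model
include a self-adjoint endomorphism $A$ of a pseudo-Euclidean space. The model
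and its quotients are called \emph{generic} when the group of linear isometries
commuting with $A$ is finite.

Our purpose is to simplify the proof of the following result of Derdzinski and
Terek \cite[Theorems A and C]{dt-dil}.

\begin{main}\label{thA}
Let $M$ be a generic compact isometric quotient of a model manifold. Then $K_+$
is not infinite cyclic, and exactly one of two cases occurs:
\begin{enumerate}
\item[(i)] $M$ is translational and not locally homogeneous,
\item[(ii)] $M$ is locally homogeneous and $K_+$ is dense in $(0,\infty)$.
\end{enumerate}
\end{main}

In a second paper they used Theorem~\ref{thA} to exclude (ii), see
\cite[Theorem E]{dt-metric}. Our setup yields this conclusion as well, at little
extra cost.

\begin{main}\label{thB}
Case {\rm(ii)} does not occur. Thus, all generic compact isometric quotients of
model manifolds are translational.
\end{main}

By \cite[Corollary D]{dt-metric}, which we neither use nor reprove, the
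universal covering of a generic compact rank-one ECS manifold is isometric to a
model. Both theorems therefore extend to all such manifolds.

The proof of Theorem~\ref{thA} in \cite{dt-dil} appears to be the only one in
the literature; the survey \cite{terek} gives an account of the subject. That
proof first shows that, if $K_+$ is infinite cyclic, a certain operator $\sigma$
has an invariant Lagrangian subspace $\Ll$ with an integrality property. We keep
this reduction \cite[Lemma 8.2]{dt-dil}, which goes back to
\cite[Theorem 5.1]{dr-compact}, and include its proof. The bulk of
\cite[Sections 5--8]{dt-dil} is then spent on excluding $\Ll$. It involves
constructing a triangularizing basis adapted to $\Ll$, classifying the
irreducible unimodular polynomials whose roots generate a cyclic group,
converting $\Ll$ into a subset of $\{1,\dots,2n-4\}$ with five properties, and
showing by a case analysis and an induction that no such subset exists.

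We replace all of this with Lemmas~\ref{galois} and~\ref{spectrum} and the
three short steps of Theorem~\ref{core}. The point is that the determinant of a
basis of solutions spanning $\Ll$ is an eigenfunction of a dilation, lying in a
space on which the eigenvalues of the dilation are known. This gives at once a
multiplicative relation and an inequality. The inequality is what allows us to
finish by looking at one eigenvalue of $\sigma$, with no need to know which of
the others belong to $\Ll$. Two earlier uses of the determinant should be
mentioned. The product of the eigenvalues of $\sigma$ on $\Ll$ is estimated,
through the adapted basis, in \cite[Lemma 8.4]{dt-dil}, and it is expressed by
Liouville's formula in \cite[Section 4.2]{terek}.

Section~\ref{pr} contains two algebraic lemmas, and Section~\ref{mo} describes
the models and their isometries. The main argument is in Section~\ref{ls}. After
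the reduction carried out in Section~\ref{dq}, Theorems~\ref{thA} and~\ref{thB}
are proved in Sections~\ref{pa} and~\ref{pb}. The only facts about ECS manifolds
that we quote are the elementary ones in \eqref{ricci} and the lines following
it. Numbered items of \cite{dt-dil,dt-metric,terek} refer to the arXiv versions.

\section{Preliminaries}\label{pr}

Manifolds and mappings are smooth. Eigenvalues of real operators are allowed to
be complex.

The first lemma, a standard use of Galois theory, takes the place of
\cite[Section 6]{dt-dil}.

\begin{lemma}\label{galois}
Let $q>1$. If all eigenvalues of a matrix in $\mathrm{GL}(k,\Z)$ are integer
powers of $q$, then the set of its eigenvalues is closed under inversion.
\end{lemma}

\begin{proof}
The characteristic polynomial is monic, with integer coefficients and constant
term $\pm1$. Hence any eigenvalue $\lambda\ne1$, being positive, is irrational,
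and is moved by some automorphism $\theta$ of the splitting field. As $\theta$
permutes the eigenvalues, it restricts to a nontrivial automorphism of the
multiplicative group generated by them. This group is infinite cyclic, so
$\lambda^{-1}=\theta(\lambda)$ is an eigenvalue.
\end{proof}

Let $(V,\lr)$ be a pseudo-Euclidean space of dimension $m\ge2$, and $A$ a
self-adjoint endomorphism of $V$. Call $A$ \emph{generic} if it commutes with
only finitely many linear isometries. The next lemma is the part of
\cite[Section 4]{dt-dil} that we need. Its proof starts as in
\cite[Remark 4.4]{dt-dil}, but does not require a normal form for $\lr$.

\begin{lemma}\label{basis}
Let $A$ be generic, and let $CAC^{-1}=q^2A$ for a linear isometry $C$ and some
$q>1$. Then $V$ has a basis $e_1,\dots,e_m$ such that, with $e_0=0$ and with
operators $C_\tau$, $\tau>0$, defined by the second formula below,
\begin{equation}\label{ej}
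Ae_j=e_{j-1},\qquad C_\tau e_j=\tau^{m+1-2j}e_j,\qquad C=\pm C_q.
\end{equation}
Each $C_\tau$ is an isometry of determinant $1$, and
$C_\tau AC_\tau^{-1}=\tau^2A$.
\end{lemma}

\begin{proof}
The spectrum of $A$ is invariant under multiplication by $q^2$, so $A$ is
nilpotent. If $v,v'\in\Ker A$ were linearly independent,
$B=\langle v,\cdot\rangle v'-\langle v',\cdot\rangle v$ would be nonzero and
skew-adjoint with $AB=BA=0$, and the isometries $e^{xB}$, $x\in\R$, would
contradict genericity. Thus $A$ is a single Jordan block.

The subspaces $A^jV$ are $C$-invariant. If $C$ acts on the line $V/AV$ as $c$,
it acts on $A^jV/A^{j+1}V$ as $q^{2j}c$, for $0\le j<m$. Hence $c$ is an
eigenvalue of $C$ with an eigenvector $e_m\notin AV$, and $|\det C|=1$ gives
$c=\pm q^{1-m}$. The vectors $e_j=A^{m-j}e_m$ now satisfy \eqref{ej}. Since $C$
is an isometry, $\langle e_i,e_j\rangle=0$ unless $i+j=m+1$, which makes every
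$C_\tau$ an isometry. The remaining claims are clear from \eqref{ej}.
\end{proof}

\section{The model manifolds and their isometries}\label{mo}

Let $m=n-2\ge2$. Fix an $m$-dimensional pseudo-Euclidean space $(V,\lr)$, a
nonzero traceless self-adjoint endomorphism $A$ of $V$, and a nonconstant
function $f$ on an open interval $I$. Roter's \emph{model manifold}
\cite{roter} is $\hm=I\times\R\times V$, with points $(t,s,v)$ and the metric
\[
\hg=\kappa\,dt^2+dt\,ds+\langle dv,dv\rangle,\qquad
\kappa(t,v)=f(t)\langle v,v\rangle+\langle Av,v\rangle .
\]
A direct computation, see \cite[p.~93]{roter} or \cite[Section 1]{dt-corr},
shows that
\begin{equation}\label{ricci}
dt=2\,\hg(\partial_s,\cdot)\ \text{ is parallel},\qquad
\Ric=-mf(t)\,dt\otimes dt .
\end{equation}
The line field $\Pp$ spanned by $\partial_s$ is the Olszak distribution when
$\operatorname{rank}A\ge2$, that is, when the model has rank one
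\cite[Section 1]{dt-corr}. We always take $K$ to be the holonomy group of the
line field induced by $\Pp$ on the quotient. No assumption on the rank is then
needed.

Let $\E$ be the $2m$-dimensional space of solutions $u:I\to V$ of
$\ddot u=fu+Au$, with the symplectic form
$\Omega(u,u')=\langle\dot u,u'\rangle-\langle u,\dot u'\rangle$. Let $S$ be the
group of triples $\sigma=(q,p,C)$, formed by an affine bijection $t\mapsto qt+p$
of $I$ and a linear isometry $C$ of $V$, such that
\begin{equation}\label{S}
f(t)=q^2f(qt+p)\ \text{ for all }t\in I,\qquad CAC^{-1}=q^2A.
\end{equation}
It acts on $\E$ by $(\sigma u)(t)=Cu((t-p)/q)$, and
\begin{equation}\label{conf}
\Omega(\sigma u,\sigma u')=q^{-1}\Omega(u,u').
\end{equation}
The following description of the isometries is known \cite{d-80},
\cite[Theorem 3.1]{dt-dil}. We prove it for completeness.

\begin{lemma}\label{iso}
The isometries of $(\hm,\hg)$ are the mappings
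$(\sigma,r,u)\in S\times\R\times\E$ given, with $\sigma=(q,p,C)$ and
$\bar t=qt+p$, by
\begin{equation}\label{act}
(t,s,v)\mapsto\bigl(\bar t,\ s/q+r-\langle\dot u(\bar t),2Cv+u(\bar t)\rangle,
\ Cv+u(\bar t)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be an isometry. By \eqref{ricci}, the parallel forms $\gamma^*dt$
and $dt$ are proportional at a point where $f\ne0$, so that $\gamma^*dt=q\,dt$
with a constant $q\ne0$, and $\gamma_*\partial_s=\partial_s/q$. Thus
$\gamma(t,s,v)=(\bar t,\ s/q+\eta(t,v),\ \phi(t,v))$ with $\bar t=qt+p$.

For a mapping of this form we compare the terms of $\gamma^*\hg$ and $\hg$.
Those without $dt$ agree when $\phi=C(t)v+w(t)$ with linear isometries $C(t)$.
The terms in $dt\,dv$ agree when
$q\,d_v\eta=-2\langle\dot Cv+\dot w,C\,dv\rangle$. The right-hand side is closed
in $v$ only if the skew-adjoint operator $C^{-1}\dot C$ is self-adjoint. Hence
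$C$ is constant and $q\eta=\beta(t)-2\langle\dot w,Cv\rangle$ for some function
$\beta$. The terms in $dt^2$ now agree when
\[
\kappa(t,v)=q^2\kappa(\bar t,Cv+w)-2\langle\ddot w,Cv\rangle+\dot\beta
+\langle\dot w,\dot w\rangle .
\]
As $A$ is traceless, the part quadratic in $v$ amounts to \eqref{S}. The linear
part states that $w(t)=u(\bar t)$ with $u\in\E$, and the constant part that
$\beta=qr-\langle\dot w,w\rangle$ with $r\in\R$. This is \eqref{act}, and the
same computation shows that each mapping \eqref{act} is an isometry.
\end{proof}

Composing the mappings \eqref{act}, one gets the group law
\begin{equation}\label{law}
(\sigma,r,u)(\sigma',r',u')
=\bigl(\sigma\sigma',\ r+r'/q+\Omega(\sigma u',u),\ u+\sigma u'\bigr).
\end{equation}
The isometries with $\sigma=1$ form a normal subgroup $H=\R\times\E$, which is
transitive on each level of $t$. Conjugation by $(\sigma,\hat r,\hat u)$ acts on
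$H$ as the linear operator
\begin{equation}\label{conj}
(r,u)\mapsto\bigl(r/q+2\Omega(\sigma u,\hat u),\ \sigma u\bigr).
\end{equation}

\section{Invariant Lagrangian subspaces}\label{ls}

In this section $I=(0,\infty)$, $q>1$, a basis $e_1,\dots,e_m$ and operators
$C_\tau$ are as in Lemma~\ref{basis}, and $\sigma=(q,0,C_q)\in S$. On
real-valued functions on $I$ we have the operators
\[
Dy=\ddot y-fy,\qquad (Ty)(t)=y(t/q),
\]
and \eqref{S} gives $DT=q^{-2}TD$. So $T$ preserves the spaces $\W_j=\Ker D^j$,
which have dimensions $2j$. Let $\mu,\nu$ be the eigenvalues of $T$ on $\W_1$.
Since $T$ divides the constant Wronskian of two elements of $\W_1$ by $q$,
\begin{equation}\label{munu}
\mu\nu=q^{-1}.
\end{equation}
The spectrum of $\sigma$, found in \cite[Theorem 5.1]{dt-dil}, can be read off
from $\W_m$.

\begin{lemma}\label{spectrum}
The components of every $u\in\E$ in the basis $e_1,\dots,e_m$ lie in $\W_m$.
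Listed with multiplicities, for $j=0,\dots,m-1$, the eigenvalues
\begin{enumerate}
\item[(a)] of $T$ on $\W_m$ are $q^{-2j}\mu$ and $q^{-2j}\nu$,
\item[(b)] of $\sigma$ on $\E$ are $q^{m-1-2j}\mu$ and $q^{m-1-2j}\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $D^j$ induces an isomorphism $\W_{j+1}/\W_j\to\W_1$, under which
$T$ becomes $q^{-2j}T$. This gives (a). Next, $u=\sum y_je_j$ lies in $\E$ if
and only if $Dy_j=y_{j+1}$ for $j<m$ and $Dy_m=0$. Hence all $y_j$ lie in
$\W_m$, and $u\mapsto y_1$ is an isomorphism $\E\to\W_m$. It turns $\sigma$ into
$q^{m-1}T$, which gives (b).
\end{proof}

\begin{theorem}\label{core}
Let $\Ll\subseteq\E$ be a $\sigma$-invariant Lagrangian subspace such that
$u\mapsto u(1)$ is an isomorphism $\Ll\to V$. Then no matrix
$\Pi\in\mathrm{SL}(m+1,\Z)$ has as its eigenvalues, with multiplicities, the
number $q^{-1}$ and the eigenvalues of $\sigma$ on $\Ll$.
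\end{theorem}

\begin{proof}
Suppose that $\Pi$ exists. Then $\det(\sigma|_\Ll)=q$.

\smallskip
\emph{Step 1: the determinant.} For a basis $u_1,\dots,u_m$ of $\Ll$, let
$\Delta(t)$ be the determinant of the matrix of components of
$u_1(t),\dots,u_m(t)$. By hypothesis, $\Delta(1)\ne0$. Replacing each $u_i$ with
$\sigma u_i$ multiplies $\Delta$ by $\det(\sigma|_\Ll)=q$. It also turns
$\Delta$ into $T\Delta$, as $\det C_q=1$. Therefore
\[
T\Delta=q\Delta .
\]
By Lemma~\ref{spectrum}, $\Delta$ lies in the image of the multiplication map
$\W_m^{\otimes m}\to C^\infty(I)$, which intertwines $T^{\otimes m}$ with $T$.
So $q$ is an eigenvalue of $T^{\otimes m}$, that is, a product of $m$ of the
numbers in Lemma~\ref{spectrum}(a). We get $q=\mu^a\nu^bq^{-2l}$ for some
integers $a,b,l\ge0$. Interchanging $\mu$ and $\nu$ if necessary, we may assume
that $d=a-b\ge0$. Then \eqref{munu} yields
\begin{equation}\label{key}
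\mu^{d}=q^{1+b+2l},\qquad\text{so that }\ d\ge1\ \text{ and }\ |\mu|>1 .
\end{equation}

\emph{Step 2: symmetry.} Let $X$ be the set of the numbers $\log_q|\lambda|$,
with $\lambda$ ranging over the eigenvalues of $\Pi$. By \eqref{munu},
\eqref{key} and Lemma~\ref{spectrum}(b), all eigenvalues of $\Pi^d$ are integer
powers of $q$. Lemma~\ref{galois}, applied to $\Pi^d$, gives $X=-X$.

\smallskip
\emph{Step 3: the extreme eigenvalue.} Put $\lambda=q^{m-1}\mu$ and
$h=\log_q|\lambda|$. By \eqref{key}, $h>m-1\ge1$. In view of \eqref{munu}, the
eigenvalues in Lemma~\ref{spectrum}(b) are $q^{-2j}\lambda$ and
$q^{2j-1}\lambda^{-1}$, for $0\le j\le m-1$. Hence
\begin{equation}\label{X}
X\subseteq\{-1\}\cup\{h-2j:0\le j\le m-1\}\cup\{2j-1-h:0\le j\le m-1\}.
\end{equation}
Now $\lambda$ is an eigenvalue of $\sigma$ on $\Ll$ or on $\E/\Ll$. As $\Ll$ is
Lagrangian, $\Omega$ identifies $\E/\Ll$ with the dual of $\Ll$, and in the
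second case \eqref{conf} makes $q^{-1}\lambda^{-1}$ an eigenvalue of $\sigma$ on
$\Ll$. Thus $X$ contains $h$ or $-1-h$. By Step 2, it contains $-h$ or $h+1$.

However, the right-hand side of \eqref{X} contains neither. It contains $-h$
only if $h=1$, $h=j$ or $2j=1$, and it contains $h+1$ only if $h=-2$, $2j=-1$ or
$h=j-1$. All of these are impossible, since $h>m-1\ge1$ and $j\le m-1$ is an
integer.
\end{proof}

\section{Dilational quotients}\label{dq}

From now on $A$ is generic, and $\Gamma$ is a group of isometries of $\hm$
acting freely and properly discontinuously, with a compact quotient
$M=\hm/\Gamma$. The isometry \eqref{act} multiplies the parallel section
$\partial_s$ of $\Pp$ by $1/q$. Hence
\[
K\ \text{ is the image of the homomorphism }\ \Gamma\ni(q,p,C,r,u)\mapsto q,
\]
and $M$ is translational if and only if $K_+$ is trivial. Throughout this
section we assume that $K_+$ is nontrivial.

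Fix an element of $\Gamma$ with $q>1$. After a translation of the variable $t$,
it has $p=0$. By \eqref{S}, $f(t)=q^{-2j}f(q^{-j}t)$ for all $j\ge1$, so that
$0\in I$ would give $f=0$. Thus $0\notin I=qI$. Changing the signs of $t$ and
$s$ if necessary, we get
\[
I=(0,\infty).
\]
Consequently, all elements of $S$ have the form $(\tau,0,C)$ with $\tau>0$, and
$K=K_+$. We apply Lemma~\ref{basis} to the chosen element and denote by $\gamma$
the \emph{square} of that element. Renaming $q^2$ as $q$, we have
\begin{equation}\label{gamma}
\gamma=(\sigma,\hat r,\hat u)\in\Gamma,\qquad\sigma=(q,0,C_q),\qquad q>1,
\end{equation}
as required in Section~\ref{ls}.

Let $\Sigma=\Gamma\cap H$, and let $\Ll\subseteq\E$ be the span of the
$\E$-components of elements of $\Sigma$. By genericity, $\Sigma$ has finite
index in the kernel of $\Gamma\to K$. The next two lemmas follow
\cite[Lemmas 1.2 and 8.2]{dt-dil}.

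\begin{lemma}\label{isotropic}
The form $\Omega$ vanishes on $\Ll$, and $\Sigma$ is a discrete additive
subgroup of the vector space $\R\times\Ll$. For every element of $\Gamma$, the
operator \eqref{conj} maps each of $\Sigma$ and $\R\times\Ll$ onto itself.
\end{lemma}

\begin{proof}
Proper discontinuity makes $\Sigma$ discrete in $H$. The group
$\Sigma\cap(\R\times\{0\})$ is therefore discrete. Conjugation by $\gamma$ acts
on it as $r\mapsto r/q$, and so it is trivial. By \eqref{law}, it contains the
commutator $(2\Omega(u',u),0)$ of any $(r,u),(r',u')\in\Sigma$. Thus $\Omega$
vanishes on $\Ll$, and on $\R\times\Ll$ the group law \eqref{law} is addition.
The last claim follows since $\Sigma$ is normal in $\Gamma$.
\end{proof}

\begin{lemma}\label{lattice}
If $K$ is cyclic, then $\Ll$ is Lagrangian, $u\mapsto u(1)$ is an isomorphism
$\Ll\to V$, and $\Sigma$ is a lattice in $\R\times\Ll$.
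\end{lemma}

\begin{proof}
Let $N$ be the level $t=1$, and choose a compact set $Q$ with $\Gamma Q=\hm$. If
$\gamma'\in\Gamma$ and $\gamma'N$ meets $Q$, then the image of $\gamma'$ in $K$
lies in the finite set $K\cap t(Q)$. All such $\gamma'$ thus belong to finitely
many cosets $\gamma_i\Sigma$. The compact set $N\cap\bigcup_i\gamma_i^{-1}Q$
then meets every $\Sigma$-orbit in $N$, so that $N/\Sigma$ is compact.

Put $\Ll(1)=\{u(1):u\in\Ll\}$. By \eqref{act}, the continuous surjection
$N\to V/\Ll(1)$ sending $(1,s,v)$ to the coset of $v$ is $\Sigma$-invariant.
Hence $V/\Ll(1)$ is compact, and $\Ll(1)=V$. Lemma~\ref{isotropic} gives
$\dim\Ll\le m$, and the first two claims follow. The orbit map
\[
\R\times\Ll\ni(r,u)\mapsto\bigl(1,\ r-\langle\dot u(1),u(1)\rangle,\ u(1)\bigr)
\in N
\]
is now a $\Sigma$-equivariant homeomorphism, so $(\R\times\Ll)/\Sigma$ is
compact.
\end{proof}

\section{Proof of Theorem~\ref{thA}}\label{pa}

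The subgroup $K_+$ of $(0,\infty)$ is trivial, infinite cyclic, or dense.

\emph{If $K_+$ is trivial}, $M$ is translational. By \eqref{S}, the function
$f(t)$ descends to the compact manifold $M$, and so $\dot f$ has a zero. By
\eqref{ricci}, $\nabla\Ric=-m\dot f(t)\,dt\otimes dt\otimes dt$ vanishes
somewhere, but not everywhere, as $f$ is nonconstant. Thus $M$ is not locally
homogeneous, and we have case (i).

\emph{If $K_+$ is infinite cyclic}, let $\Pi$ be the matrix of the operator
\eqref{conj}, for $\gamma$ in \eqref{gamma}, relative to a $\Z$-basis of the
lattice $\Sigma\subseteq\R\times\Ll$ provided by Lemma~\ref{lattice}. Since
$\gamma$ is a square in $\Gamma$, Lemma~\ref{isotropic} shows that $\Pi$ is a
square in $\mathrm{GL}(m+1,\Z)$, and so $\det\Pi=1$. By \eqref{conj}, $\Ll$ is
$\sigma$-invariant, and the eigenvalues of $\Pi$ are $q^{-1}$ and those of
$\sigma$ on $\Ll$. This contradicts Theorem~\ref{core}.

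\emph{If $K_+$ is dense}, we use the normalizations of Section~\ref{dq}. By
\eqref{S}, $f(\tau)=f(1)/\tau^2$ for all $\tau\in K$, and hence for all
$\tau>0$. Together with Lemma~\ref{basis}, this gives
\begin{equation}\label{onepar}
\sigma_\tau=(\tau,0,C_\tau)\in S\qquad\text{for all }\tau>0 .
\end{equation}
The isometries $(\sigma_\tau,0,0)$ permute the levels of $t$ transitively, and
$H$ is transitive on each level. So $\hm$ is homogeneous, and we have case (ii).
\qed

\section{Proof of Theorem~\ref{thB}}\label{pb}

Suppose that $K_+$ is dense, and keep the notation of Section~\ref{dq}. As in
\cite{dt-metric}, we use the spectrum of the one-parameter group
\eqref{onepar}. By genericity, this group has finite index in $S$. Passing to a
subgroup of finite index in $\Gamma$, we may assume that all elements of
$\Gamma$ have the form $(\sigma_\tau,r,u)$. This subgroup contains $\gamma$ and
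$\Sigma$, its image $K$ is still dense, and the quotient is still compact. Now
$\Gamma/\Sigma\cong K$ is Abelian.

Let $\E_0\subseteq\E$ be the generalized eigenspace of $\sigma=\sigma_q$ for the
eigenvalue $1$, or $\{0\}$ if $1$ is not an eigenvalue. It is invariant under
all $\sigma_\tau$, as they commute with $\sigma$. Each of the two lists in
Lemma~\ref{spectrum}(b) consists of distinct numbers. By \eqref{munu}, the
product of a number from one list and a number from the other is an odd power of
$q$, so $1$ cannot occur in both. Therefore
\begin{equation}\label{small}
\dim\E_0\le1<m .
\end{equation}

We claim that $\Ll\subseteq\E_0$. The subspace $\Ll$ is $\sigma_\tau$-invariant
for $\tau\in K$, and hence for all $\tau>0$. By Lemma~\ref{isotropic}, $\Sigma$
is a lattice in its span $Y\subseteq\R\times\Ll$. The projection $Y\to\Ll$ is
surjective, with a kernel of dimension $\delta\in\{0,1\}$. Conjugation by
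$(\sigma_\tau,r,u)\in\Gamma$ acts on $Y$ with the characteristic polynomial
\[
(x-\tau^{-1})^\delta\det(x-\sigma_\tau|_\Ll),
\]
which thus has integer coefficients whenever $\tau\in K$. These coefficients are
continuous functions of $\tau>0$ and $K$ is dense, so they are constant.
Comparing $\tau=q$ with $\tau=1$, we see that $\sigma$ is unipotent on $\Ll$, as
claimed.

By \eqref{law}, $\Gamma$ acts on $\E$, and on $\E/\E_0$, through the affine maps
$z\mapsto\sigma_\tau z+u$. Since $\Ll\subseteq\E_0$, the subgroup $\Sigma$ acts
trivially on $\E/\E_0$, and so these maps of $\E/\E_0$ commute with one another.
As $\sigma-1$ is invertible on $\E/\E_0$, the map given by $\gamma$ has a unique
fixed point $z+\E_0$. That point must then be fixed by all of $\Gamma$.

With $V_0=\{u(1):u\in\E_0\}$, define a continuous surjection $F:\hm\to V/V_0$ by
\[
F(t,s,v)=C_t^{-1}\bigl(v-z(t)\bigr)+V_0 .
\]
Let $(\sigma_\tau,r,u)\in\Gamma$, so that $u_0=\sigma_\tau z+u-z\in\E_0$. This
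isometry sends $t$ to $\tau t$ and $v$ to $v'=C_\tau v+u(\tau t)$, and
\[
C_{\tau t}^{-1}\bigl(v'-z(\tau t)\bigr)-C_t^{-1}\bigl(v-z(t)\bigr)
=C_{\tau t}^{-1}u_0(\tau t)=(\sigma_{\tau t}^{-1}u_0)(1)\in V_0 .
\]
Thus $F$ is $\Gamma$-invariant, and maps the compact manifold $M$ continuously
onto $V/V_0$. By \eqref{small}, $V/V_0$ is a nonzero vector space. This
contradiction completes the proof. \qed

\end{document}
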